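\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Physical Queues Track Virtual Queues\\ in Every Coded Erasure Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a one-hop broadcast erasure channel, the drop-when-seen algorithm of Sundararajan, Shah and M\'edard keeps the sender's queue below the sum of the receivers' backlogs in degrees of freedom. We find the best possible bound of this kind for multicast over an arbitrary erasure network, with broadcast links, merging paths and cycles. A virtual queue is attached to each path from a node to a sink. Given full feedback and a field whose size depends only on the topology, an online linear code meets the cut-set bound at all times, while each node stores exactly the largest virtual queue among its paths. If all erasure patterns can occur, no reliable code whose buffers empty together with the virtual queues, linear or not, stores less at any node. Over any field, including $\F_2$, and with link-by-link feedback of bounded delay, the optimum is attained up to an additive constant. Lossy feedback adds $O(\log\frac1{1-\rho})$ in the mean, where $\rho$ is the load factor. In all these cases the expected queue size is $O(\frac1{1-\rho})$. A second algorithm attains this order using only random coding, cumulative acknowledgments and one counter per relay.
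\end{abstract}

\section{Introduction}
Random linear network coding achieves the multicast capacity of a network of erasure links \cite{lun,dana}. In its basic form, every node keeps all that it receives until a block of data has been delivered. When the source emits an endless stream, each node needs a rule for discarding data, and that rule determines how much memory the network uses.

Sundararajan, Shah and M\'edard \cite{arq} gave such a rule for one sender and $n$ receivers. A receiver has \emph{seen} a packet if it knows the sum of that packet and some combination of later ones, and the sender drops the packets that all receivers have seen. Assume instantaneous feedback and a field with at least $n$ elements. Their main theorem says that the sender's \emph{physical queue} is then at most the sum of the \emph{virtual queues}, which count the degrees of freedom that each receiver lacks. Its mean is therefore $O(\frac1{1-\rho})$ at load $\rho$. They noted that the rule extends to tandem networks without mergers, and expected extensions to other topologies and to delayed or imperfect feedback \cite{arq,online}.

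Mergers are a real obstacle. Suppose that the source feeds two relays, which both feed one sink. Each relay may hear the source at less than the arrival rate while the two together hear it at more. The backlog between the source and either relay then grows linearly, although the load is below capacity. So the one-hop rule cannot be applied link by link. Haeupler and M\'edard \cite{onepacket} later studied coding with finite memory in general networks, and left open the problem of bounding the smallest buffer that is needed.

How much, then, must each node of a general network store? We answer this question for every node, at every time, on every sample path.

\subsection{Our contribution and its consequences}
For a set $S$ of nodes, let $f(S)$ be the largest number of degrees of freedom that could have reached $S$ so far, given the arrivals and erasures that have occurred. Section \ref{setup} computes $f$ by a simple recursion.

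\begin{definition}[Virtual queue of a path]\label{vq}
Let $P$ be the set of nodes on a path from $v$ to a sink. The \emph{virtual queue} of $P$ has size $f(P)-f(P\setminus v)$. We write $Q_v^*$ for the largest of these sizes over all paths from $v$ to a sink.
\end{definition}

Our main result is that $Q_v^*$ is the optimal size of the physical queue at $v$. Algorithm 1 attains it at all nodes at once, with no loss of throughput (Theorem \ref{main}). It cannot be improved by any reliable code whose physical queues are empty whenever the virtual queues are (Theorem \ref{converse}). The algorithm rests on one observation: a node may forget anything that the rest of each of its paths already holds jointly.

\subsubsection{Example}
In Table \ref{ex}, a source $s$ broadcasts to relays $x$ and $y$, and each relay has a link to a sink $j$. In the third row, the relays together hold everything. The source must still keep something, because either relay's link to the sink may stay down for a long time. The single packet $\mathbf p_1+\mathbf p_2$ completes the knowledge of both paths. In the last row the source is empty, although $x$ never received $\mathbf p_2$ and $y$ never received $\mathbf p_1$. In every row, each node $v$ stores $Q_v^*$ packets.

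\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Event & $s$ stores & $x$ stores & $y$ stores & $j$ knows\\ \hline
$\mathbf p_1,\mathbf p_2$ arrive & $\mathbf p_1,\mathbf p_2$ & -- & -- & --\\
$s$ sends $\mathbf p_1$, only $x$ receives it & $\mathbf p_1,\mathbf p_2$ & $\mathbf p_1$ & -- & --\\
$s$ sends $\mathbf p_2$, only $y$ receives it & $\mathbf p_1+\mathbf p_2$ & $\mathbf p_1$ & $\mathbf p_2$ & --\\
$x$ sends $\mathbf p_1$, $j$ receives it & $\mathbf p_1+\mathbf p_2$ & -- & $\mathbf p_2$ & $\mathbf p_1$\\
$y$ sends $\mathbf p_2$, $j$ receives it & -- & -- & -- & $\mathbf p_1,\mathbf p_2$\\ \hline
\end{tabular}
\caption{Algorithm 1 on a network with a merger}\label{ex}
\end{table}

\subsubsection{Consequences}
\begin{itemize}
\item In every network, the expected physical queue at each node is $O(\frac1{1-\rho})$. No reliable code has a smaller order of total storage, as long as the net input to the bottleneck has variance bounded away from zero.
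\item Neither a large field nor instantaneous feedback is needed. Small fields and bounded feedback delay cost a number of packets that does not depend on the load or on time. Lossy feedback costs $O(\log\frac1{1-\rho})$ packets on average.
\item The sample-path bounds make no statistical assumption. They hold for bursty traffic and under any link scheduler, since a silent link can be treated as an erasure.
\item The order $O(\frac1{1-\rho})$ is also attained by a light version of drop-when-seen that needs no knowledge of the topology beyond the list of sinks and a bound on the arrivals per slot (Theorem \ref{light}).
\end{itemize}

For one hop with full feedback, Theorem \ref{main} needs the same field size as \cite{arq} and gives a queue equal to the largest virtual queue. That special case is implicit in \cite{arq}, where receivers see packets in order. An earlier one-hop scheme appears in \cite{itw}, and chains of links over a very large field are analyzed in \cite{tcp}. For general networks, stability is known for virtual queues under back-pressure \cite{ho} and for uncoded unicast with feedback \cite{smith}. Closest to our work, Haeupler, Kim and M\'edard \cite{hkm}, following \cite{wu}, show that random coding of a finite batch over a large field attains, with high probability, the min-cut of the time-expanded graph for a \emph{given} buffer size. They do not determine how large the buffers must be. Torabkhani et al.\ \cite{tor} model fixed buffers through the joint occupancy of the relays.

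We borrow several tools. Choosing a vector outside a list of subspaces is the standard way to build deterministic network codes \cite{lyc,jaggi}, and designing one code for many failure patterns goes back to \cite{km}. The analysis of Algorithm 2 adapts Haeupler's projection method \cite{gossip} and the random recombination of buffers in \cite{finite,onepacket}.

\section{The setup}\label{setup}
A source $s$ sends a stream of packets $\mathbf p_1,\mathbf p_2,\dots$ to $n$ sinks with the help of $r$ relays. There are $L$ links. Each has a \emph{tail}, which is the source or a relay, and a set of \emph{heads}, which are relays or sinks. We draw an arc from the tail to each head. Cycles are allowed. Every node is reachable from $s$ and can reach a sink. A \emph{path} is a directed path without repeated nodes that ends at a sink, and we identify it with its set of nodes. The setting of \cite{arq} is $r=0$, $L=1$.

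\subsubsection*{Timing}
A slot consists of $L+1$ \emph{steps}. In the first, between $0$ and $L$ packets arrive at $s$. Then the links transmit one packet each, in a fixed order. The \emph{outcome} of a step is the number of arrivals, or the set of heads that receive the packet. A \emph{history} is a sequence of outcomes, and $A$ denotes the number of arrivals so far. A transmission \emph{crosses into} a set $S$ if its tail is outside $S$ and some node of $S$ receives it.

\subsubsection*{Arrivals and service}
Probabilistic statements refer to the following model. The outcomes of different slots are i.i.d. The number of arrivals in a slot has mean $\lambda$, is zero with positive probability, and is independent of the rest of the slot. Every arc delivers with positive probability. Erasures within a slot may be correlated.

\subsubsection*{Feedback}
Nodes learn about the history through control messages, which carry no information about payloads. If these messages can be lost, their fate is included in the outcome of the step. Let $\omega$ be the product, over the steps of one slot, of the numbers of possible outcomes. A node's \emph{view} is what it has learned about the history. The view includes the node's own receptions and is never forgotten.

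The \emph{lag} of a node after step $i$ is the least integer $d\ge0$ such that its view determines the first $i-d(L+1)$ outcomes. Let $d_i$ be the largest lag of any node. \emph{Full feedback} means $d_i=0$. If neighbors exchange their news once per slot, then $d_i$ is bounded. If each such message is lost independently with a fixed probability less than one, then $d_i$ has a geometric tail, uniformly in $i$. Indeed, one loss-free stretch of a fixed number of slots spreads all earlier outcomes to all nodes.

\subsubsection*{Physical queues}
For the source or a relay $v$, let $Q_v$ be the number of packet-sized payloads that it stores after a step. As in \cite{arq}, headers, control state and the decoding buffers of the sinks are not counted. A code is \emph{reliable} if, with probability one, every sink eventually decodes every packet.

In lower bounds, a code may be nonlinear and randomized, but its buffer lengths may not depend on payloads. There we take the packets to be independent and uniform. Entropy is measured in packets, conditionally on the history and on the code's random choices.

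For a linear code over $\F_q$, let $V_v\subseteq\F_q^A$ be the span of the coefficient vectors held by $v$. Sinks keep all they receive. Put $V_S=\sum_{v\in S}V_v$ and $g(S)=\dim V_S$.

\subsubsection*{Virtual queues}
Initially $f(S)=0$ for every set $S$. If $a$ packets arrive, $f(S)$ grows by $a$ for each $S$ containing $s$. If a transmission by $v$ crosses into $S$, then
\begin{equation}\label{rec}
f(S)\leftarrow\min\{f(S)+1,\ f(S\cup v)\}.
\end{equation}
All other values stay the same. This recursion computes the cut-set bound of the time-expanded network.

\begin{lemma}\label{rank}
Under any code, everything received so far by the nodes of $S$ (including the arrivals, if $s\in S$) has entropy at most $f(S)$. Some linear code that never discards anything has $g(S)=f(S)$ for all $S$ at all times.
\end{lemma}
\begin{IEEEproof}
A transmission by $v$ adds at most one packet to the data of $S$, and that packet is a function of the earlier data of $S\cup v$. Induction gives the first claim. For the second, take $q$ at least the number of sets of nodes. A vector space over $\F_q$ is not a union of $q$ proper subspaces, so $v$ can send a vector outside every $V_S$ that does not contain $V_v$. Then a crossing raises $g(S)$ exactly when $g(S\cup v)>g(S)$, which is (\ref{rec}).
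\end{IEEEproof}

In particular, $f$ is monotone in $S$, $f\le A$, and $f(S)=A$ if $s\in S$. Define the \emph{backlogs}
\[
b(S):=A-f(S),\qquad B:=\max_{\text{sinks }j}b(\{j\}).
\]
Monotonicity gives $Q_v^*\le B$. Summing Definition \ref{vq} along a path from $s$ gives $B\le\sum_vQ_v^*$. So all virtual queues are empty if and only if $B=0$.

\begin{definition}[Rooted set]
A set $S$ is \emph{rooted} if it contains exactly one sink and each of its nodes has a path to that sink inside $S$. Let $\mathcal R$ be the family of rooted sets that avoid $s$, and let $M=|\mathcal R|\le n2^r$.
\end{definition}

If $P$ is a path from a non-sink node $v$, then $P\setminus v\in\mathcal R$. If a transmission by $v$ crosses into a rooted set $S$, then $S\cup v$ is rooted.

Let $C$ be the minimum over $S\in\mathcal R$ of the mean number of crossings into $S$ per slot. This is the usual min-cut capacity, because deleting from a cut the nodes that cannot reach its sink inside it creates no new crossing. Put
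\[
\rho:=\lambda/C,\qquad \delta:=C-\lambda=C(1-\rho)\le L .
\]
The letter $c$ denotes positive constants that do not depend on $\lambda$, $q$ or time.

\section{Lower bounds and the size of the virtual queues}
We first show that $Q_v^*$ is necessary, and then estimate its mean.

\begin{theorem}\label{converse}
\begin{enumerate}
\item[(a)] Every reliable code has $\sum_vQ_v\ge B$ at all times.
\item[(b)] Assume that every erasure pattern can occur. Consider a code for which the data of each sink has entropy at least $A-\kappa$ whenever $B=0$. Then $Q_v\ge Q_v^*-\kappa$ for every $v$ at the end of every slot.
\end{enumerate}
The condition in (b) holds for every reliable code that has $\sum_vQ_v\le\kappa$ whenever $B=0$. It holds with $\kappa=0$ for every code that always meets the cut-set bound at the sinks.
\end{theorem}
\begin{IEEEproof}
Given the packets that arrive later, all future receptions are functions of the present buffers. If sink $j$ is to decode the first $A$ packets, its present data must therefore have entropy at least $A-\sum_vQ_v$. Lemma \ref{rank} now gives (a). The same inequality gives the claim about reliable codes, and the claim about the cut-set bound is immediate.

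For (b), fix the history so far and a path $P$ from $v$ to $j$. Let $F=f(P)$, $F'=f(P\setminus v)$ and $Q=Q_v$ be the present values. To \emph{run} an arc for one slot means that nothing arrives, one packet is delivered over that arc, and all other receptions are erased. Under the code of Lemma \ref{rank}, running an arc for $A$ slots gives its head everything that its tail knows. We continue the history in three phases.

First run the arcs of $P$ in order, for $A$ slots each. This makes $f(\{j\})=F$. Under the given code, the data of $j$ is now a function of the old buffer of $v$ and the old data of $P\setminus v$. Its entropy is at most $Q+F'$.

Next take a path from $s$ to $j$. Run its arcs in order for $A$ slots each, except the last, which is run for exactly $A-F$ slots. Now $f(\{j\})=A$, and the entropy at $j$ is at most $Q+F'+A-F$.

Finally run paths from $s$ to the other sinks, which do not touch $j$. Then $B=0$, so $A-\kappa\le Q+F'+A-F$. Thus $Q\ge F-F'-\kappa$.
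\end{IEEEproof}

To bound the backlogs, we unroll the recursion (\ref{rec}).

\begin{definition}[Trace]
A \emph{trace} from $S\in\mathcal R$ reads the latest $p\ge0$ steps backward in time and maintains a set, initially $S$. At an arrival step it gains the number of arrivals. At a transmission that crosses into the current set it either loses $1$ or, if the tail is a relay, may instead \emph{adjoin} the tail to the set. Its \emph{value} is its net gain.
\end{definition}

The current set always stays in $\mathcal R$. By (\ref{rec}), a crossing by $v$ changes $b(S)$ to $\max\{b(S)-1,b(S\cup v)\}$. Also $b\ge0$ and $b(S\cup s)=0$. Induction on the number of steps gives
\begin{equation}\label{trace}
b(S)=\text{the largest value of a trace from }S .
\end{equation}

\begin{lemma}\label{tail}
Let $\rho<1$ and $\gamma=\delta/(2L+2)$. For each $t$ there is a random variable $Z\ge0$ with
\[
\E Z\le 6(r+1)^2L^2(1+\ln 2M)/\delta
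\]
such that, at the end of slot $t$, every trace with $p$ steps has value at most $Z-\gamma p$.
\end{lemma}
\begin{IEEEproof}
Let $X_u(S)\in[-L,L]$ be the number of arrivals in slot $u$ minus the number of crossings into $S$ in that slot. Its mean is at most $-\delta$ for $S\in\mathcal R$. Let $T_k(S)$ be the sum of $X_u(S)-\E X_u(S)$ over the latest $k$ slots. Put
\[
\eta=\frac{\delta}{4(r+1)},\qquad \theta=\frac{2\eta}{L^2},\qquad Y=\max_{S\in\mathcal R,\ 0\le k\le t}\big(|T_k(S)|-\eta k\big).
\]
By Hoeffding's lemma, $\exp(\theta(\pm T_k(S)-\eta k))$ is a supermartingale in $k$. The maximal inequality gives $\Pr(Y>y)\le2Me^{-\theta y}$, so $\E Y\le(1+\ln2M)/\theta$.

A trace with $p\ge1$ steps touches $\ell=\lceil p/(L+1)\rceil$ slots. Set aside the last slot that it reads and the slots in which it adjoins a relay. There are at most $r+1$ of these, and each contributes at most $L$. The other slots form at most $r+1$ intervals, on each of which the set is constant. An interval of $k$ slots contributes at most $2(Y+\eta\ell)-\delta k$. The value is therefore at most
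\[
2(r+1)(Y+\eta\ell)-\delta(\ell-r-1)+(r+1)L\ \le\ 2(r+1)(Y+L)-\delta\ell/2 .
\]
Take $Z=2(r+1)(Y+L)$, and use $\delta\le L$ to bound its mean.
\end{IEEEproof}

\begin{theorem}\label{mean}
Let $\rho<1$, let $S\in\mathcal R$ attain the minimum in the definition of $C$, and let $X=X_1(S)$. Then
\[
\sup_t\E B(t)\le\frac{6(r+1)^2L^2(1+\ln2M)}{C(1-\rho)},\qquad
\liminf_{t\to\infty}\E B(t)\ge\frac{\operatorname{Var}X}{2C(1-\rho)}-\frac L2 .
\]
\end{theorem}
\begin{IEEEproof}
The upper bound follows from (\ref{trace}) and Lemma \ref{tail}. For the lower bound, use $B\ge b(S)$ and the traces from $S$ that read whole slots and adjoin nothing. Their best value is the content of the queue $W\leftarrow(W+X)^+$ started empty, whose mean increases to its stationary value.

We finish with Kingman's moment calculation \cite{kingman}. The stationary queue has an exponential tail. Put $I=\max\{-(W+X),0\}\le L$. Stationarity of the first two moments gives $\E I=\delta$ and $2\delta\,\E W=\E X^2-\E I^2\ge\operatorname{Var}X-L\delta$.
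\end{IEEEproof}

\section{Algorithm 1 -- Drop when every path knows}
The algorithm has a coding module and a queue update module. The first makes each transmission innovative for the rooted sets. The second keeps just enough at $v$ to complete the knowledge of $P\setminus v$, for every path $P$ from $v$.

Two adjustments handle delayed feedback and small fields. A node with incomplete feedback satisfies these requirements in all histories that agree with its view. If the field is too small to satisfy all of them, the node allows itself a fixed slack.

\subsection{The algorithm in detail}
Define the slack for lag $d$ by
\[
\sigma(d)=\begin{cases}0,&q\ge M\omega^d,\\ 1+\lceil\log_q(M\omega^d)\rceil,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{avoid}
Consider at most $M\omega^d$ subspaces $E$ of $\F_q^\ell$, and let $\sigma=\sigma(d)$.
\begin{enumerate}
\item[(a)] Some vector avoids every $E$ of codimension greater than $\sigma$. A uniformly chosen such vector avoids any given proper $E$ in the family with probability at least $1/4$.
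\item[(b)] If every $E$ has codimension at most $m$, then some $m+\sigma$ vectors span $\F_q^\ell/E$ for every $E$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\sigma=0$. At most $q$ proper subspaces cover at most $q(q^{\ell-1}-1)+1<q^\ell$ vectors, which proves (a). For (b), apply this $m$ times, each time adding the chosen vector to every $E$.

Let $\sigma>0$, so that $M\omega^dq^{-\sigma}\le1/q$. The subspaces of codimension greater than $\sigma$ cover a fraction at most $q^{-2}\le1/4$ of the space. One further proper subspace covers at most half of it. This proves (a). For (b), choose $m+\sigma$ vectors at random. They fail for a given $E$ only if one of fewer than $q^m$ nonzero functionals vanishes on all of them. This has probability less than $q^{-\sigma}$, and a union bound finishes the proof.
\end{IEEEproof}

The nodes share a sequence of random seeds, one per step, independent of the history. Each action of a node is a function of its view and of the seeds so far. By induction on time, a node can therefore simulate the whole network on any history.

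Suppose that $v$ has lag $d$ and holds $\ell$ packets. At most $\omega^d$ histories agree with its view. In all of them $v$ has taken the same actions and holds $\ell$ packets, although their coefficient vectors may differ. For such a history $h$ and a set $S\in\mathcal R$ with $v\notin S$, put
\[
E_{h,S}=\{\alpha\in\F_q^\ell:\ \text{in history $h$, combining the packets of $v$ with weights $\alpha$ gives a vector in }V_S\}.
\]
This subspace has codimension $g(S\cup v)-g(S)$, evaluated in $h$.

\noindent\emph{The coding module.} To transmit, $v$ uses the current seed to draw $\alpha$ uniformly from the vectors that avoid every $E_{h,S}$ of codimension greater than $\sigma(d)$. It sends the combination with weights $\alpha$.

\noindent\emph{The queue update module.} After each step, $v$ does the following.
\begin{enumerate}
\item Append any new packets to the queue, and update the view and the lag $d$.
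\item Find the largest codimension $m$ of the spaces $E_{h,P\setminus v}$, over all histories $h$ that agree with the view and all paths $P$ from $v$.
\item If $\ell>m+\sigma(d)$, take the first list of $m+\sigma(d)$ vectors, in a fixed order, that spans $\F_q^\ell/E_{h,P\setminus v}$ for all these $h$ and $P$. Keep only the corresponding combinations.
\end{enumerate}
Both modules are well defined by Lemma \ref{avoid}.

\begin{lemma}\label{safe}
Queue updates do not change $V_S$ for any rooted set $S$.
\end{lemma}
\begin{IEEEproof}
Apply the updates of a step one node at a time, and suppose that the claim holds up to the turn of $v$. If $v\notin S$ there is nothing to prove. Otherwise choose a path $P$ from $v$ inside $S$. Since $P\setminus v$ is rooted, $V_{P\setminus v}$ still has its value from before the updates. The true history agrees with the view of $v$, so the packets that $v$ keeps, together with $V_{P\setminus v}$, span a space containing the old $V_v$. As $V_{P\setminus v}\subseteq V_{S\setminus v}$, the space $V_S$ is unchanged.
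\end{IEEEproof}

It follows that $g(S)=A$ for every rooted set containing $s$. Moreover, for every rooted $S$, the rank $g(S)$ never decreases, and it grows by at most $L$ in any $L+1$ consecutive steps.

\subsection{Physical queues in terms of virtual queues}

\begin{theorem}\label{main}
Algorithm 1 has the following properties in every network and over every finite field. Here $j$ is any sink and $v$ is the source or any relay.
\begin{enumerate}
\item[(a)] If all lags are at most $d$, then after every step of every history,
\[
\dim V_j\ge f(\{j\})-(r+1)\sigma(d),\qquad Q_v\le Q_v^*+2Ld+(r+2)\sigma(d).
\]
\item[(b)] With full feedback and $q\ge M$, we always have $\dim V_j=f(\{j\})$ and $Q_v=Q_v^*$.
\item[(c)] Let $\rho<1$ and $\sup_i\E e^{\xi d_i}\le c_0$ for some $\xi>0$. Then at the end of every slot,
\[
\E\dim V_j\ge\E f(\{j\})-c\ln(2+1/\delta),\qquad \E Q_v\le\E Q_v^*+c\ln(2+1/\delta),
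\]
where $c$ depends only on the topology, $\omega$, $\xi$ and $c_0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Consider the state after step $i$, and let $\Delta=\max_{S\in\mathcal R}(f(S)-g(S))$. By Lemma \ref{rank}, $g\le f$. We bound first $Q_v$ in terms of $\Delta$, and then $\Delta$.

Let $g'$ be the rank function in a history that agrees with the view of $v$. That history and the true one share all but their last $d_i(L+1)$ steps. By the remark after Lemma \ref{safe}, $|g'(S)-g(S)|\le Ld_i$ for rooted $S$. For a path $P$ from $v$, this gives
\[
g'(P)-g'(P\setminus v)\le g(P)-g(P\setminus v)+2Ld_i\le f(P)-f(P\setminus v)+\Delta+2Ld_i .
\]
Since $\sigma$ is nondecreasing, the update module ensures that
\begin{equation}\label{qbound}
Q_v\le Q_v^*+\Delta+2Ld_i+\sigma(d_i).
\end{equation}

Now put $\beta=A-g$. Suppose that a transmission by $u$, made with slack $\sigma$, crosses into $S\in\mathcal R$. If it is innovative for $S$, then $\beta(S)$ falls by one. If it is not, the coding module implies $g(S\cup u)-g(S)\le\sigma$, that is, $\beta(S)\le\beta(S\cup u)+\sigma$.

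Follow these alternatives backward in time from a set $S\in\mathcal R$. In the first case, lose $1$. In the second case, adjoin $u$ if it is a relay, and stop if it is the source, where $\beta(S\cup s)=0$. Stop also at time zero. The second case occurs at most $r+1$ times. We obtain a trace from $S$, with $p$ steps say, such that
\begin{equation}\label{beta}
\beta(S)\le(\text{value of the trace})+(r+1)\bar\sigma_p ,
\end{equation}
where $\bar\sigma_p$ is the largest slack used for a transmission in the latest $p+1$ steps.

Under the hypothesis of (a), (\ref{trace}) and (\ref{beta}) give $\Delta\le(r+1)\sigma(d)$. Together with (\ref{qbound}), this proves (a). In case (b) we get $\Delta=0$, so $g=f$ on rooted sets and $Q_v\le Q_v^*$. Equality holds because $Q_v\ge\dim V_v\ge g(P)-g(P\setminus v)$ for every path $P$ from $v$.

For (c), let $i$ be the last step of a slot, and put
\[
D=\max_{0\le p\le i}\big(d_{i-p}-(2/\xi)\ln(p+1)\big)\ge d_i .
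\]
Then $\E e^{\xi D}\le c_0\sum_p(p+1)^{-2}\le2c_0$, so $\E D\le c$. Since $\sigma(d)\le c(1+d)$, we have $\bar\sigma_p\le c(1+D+\ln(p+2))$. By (\ref{trace}), Lemma \ref{tail} and $b(S)\ge0$, the value in (\ref{beta}) is at most $b(S)-(\gamma p-Z)^+$. Hence
\[
\Delta\le c(1+D)+\max_{p\ge0}\big[c\ln(p+2)-(\gamma p-Z)^+\big]\le c(1+D)+c\ln\Big(2+\frac{Z+c}{\gamma}\Big),
\]
because the bracket decreases for $p\ge(Z+c)/\gamma$. Jensen's inequality and Lemma \ref{tail} give $\E\Delta\le c\ln(2+1/\delta)$. Now take expectations in (\ref{qbound}).
\end{IEEEproof}

A small backlog does not by itself mean that packets are decoded. The next lemma supplies this step for both of our algorithms.

\begin{lemma}\label{decode}
Fix a linear code and a path $s=u_0,\dots,u_k=j$, and let $P_l=\{u_l,\dots,u_k\}$. Suppose that $g(P_0)=A$ always and that $\E[A-g(\{j\})]$ is bounded over the ends of slots. Call a step \emph{good} if it lowers no $g(P_l)$, and raises $g(P_{l+1})$ in case it delivers a packet from $u_l$ to $u_{l+1}$ while $g(P_l)>g(P_{l+1})$. Suppose that, given the past and its own outcome, each step is good with probability bounded away from zero. Then $j$ decodes every packet with probability one.
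\end{lemma}
\begin{IEEEproof}
Let $\Gamma=\sum_l(A-g(P_l))\le(r+1)(A-g(\{j\}))$. If $\Gamma>0$, then $g(P_l)>g(P_{l+1})$ for some $l$. With probability at least some fixed $\pi>0$, the next slot has no arrival, delivers a packet from $u_l$ to $u_{l+1}$, and has only good steps. Such a slot raises $g(P_{l+1})$ and lowers $\Gamma$. So from any state, $\Gamma$ reaches zero with probability at least $\pi^\Gamma$. By Fatou's lemma, $\liminf\Gamma<\infty$ almost surely. By L\'evy's zero--one law, $\Gamma=0$ infinitely often. At those times $j$ can decode every packet that has arrived.
\end{IEEEproof}

\begin{corollary}\label{order}
Let $\rho<1$, and let the lags be bounded or satisfy the condition of Theorem \ref{main}(c). Over any field, Algorithm 1 is reliable, and $\sup_t\E Q_v(t)=O(\frac1{1-\rho})$ at every node as $\rho\to1$ with $C$ fixed. If $\operatorname{Var}X$ stays bounded away from zero, every reliable code has $\liminf_t\E\sum_vQ_v(t)=\Omega(\frac1{1-\rho})$.
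\end{corollary}
\begin{IEEEproof}
The bounds follow from Theorems \ref{converse}--\ref{main} and $Q_v^*\le B$. By Lemmas \ref{avoid}(a) and \ref{safe}, each step is good with probability at least $1/4$, so Lemma \ref{decode} applies.
\end{IEEEproof}

With bounded lags, Algorithm 1 also has $\sum_vQ_v\le(r+1)B+c$ on every history, while any reliable code stores at least $B$. The factor $r+1$ cannot be lowered in general. Let the source broadcast to $r$ relays and to the sink, and give each relay a link to the sink. Suppose that $A$ packets arrive and then $A$ transmissions reach all the relays but not the sink. Then $B=A$ and $Q_v^*=A$ at all $r+1$ nodes. By Theorem \ref{converse}(b), no reliable code can guarantee $\sum_vQ_v\le\alpha B+\kappa$ with $\alpha<r+1$.

\section{Algorithm 2 -- Drop when seen, with counters}
Algorithm 1 examines all rooted sets and needs to learn all erasures. We now show that the optimal order can be had much more cheaply. The source follows the rule of \cite{arq}, and each relay sizes its buffer by a slightly outdated copy of the source's queue length.

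\subsection{The algorithm in detail}
Let $K_j$ be the largest $k$ such that sink $j$ has seen $\mathbf p_1,\dots,\mathbf p_k$. Equivalently, it is the largest $k$ such that $V_j$ projects onto the first $k$ coordinates.
\begin{enumerate}
\item \emph{Acknowledgments.} In each slot, sink $j$ sends $K_j$ toward the source. Other nodes pass on the largest value they have heard for each sink.
\item \emph{Source.} Let $K$ be the minimum over $j$ of the largest value heard from $j$, initially $0$. The source stores $\mathbf p_{K+1},\dots,\mathbf p_A$. Its counter is $m_s=A-K$.
\item \emph{Transmission.} In every slot, each link carries a uniformly random combination of its tail's queue (zero if the queue is empty). The tail's counter goes in the header.
\item \emph{Counters.} Relay $v$ has a counter $m_v$, initially $0$. It adds $L$ at the start of each slot. On receiving a header with a smaller counter, it adopts that value.
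\item \emph{Relay queues.} A relay appends what it receives. If it then holds more than $m_v$ packets, it replaces them by $m_v$ independent uniformly random combinations of them.
\end{enumerate}
The quantity $A-K$ grows only through arrivals, by at most $L$ per slot. Hence $m_v\ge A-K$ at all times.

Let the \emph{age} $\tau_v(t)$ be the least $\tau$ with the following property. Acknowledgments issued by all sinks at the end of slot $t-\tau$ or later have reached the source, and after that a chain of headers has reached $v$ from the source by the end of slot $t$. No headers are needed if $v=s$, and we put $\tau_v(t)=t$ if there is no such $\tau$. The age depends only on the history. Its mean is bounded, uniformly in $t$ and $\lambda$, if acknowledgments travel hop by hop and are lost independently with a fixed probability less than one.

\subsection{The size of the queues}

\begin{theorem}\label{light}
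Let $\rho<1$. Over any finite field, Algorithm 2 is reliable, and for the source and every relay $v$,
\[
\E Q_v(t)\le\E B(t)+2L\,\E\tau_v(t)+c\ln(2+1/\delta),
\]
where $c$ depends only on the topology. If the mean age is bounded, this is $O(\frac1{1-\rho})$.
\end{theorem}
\begin{IEEEproof}
Let $U=\max_j(A-K_j)$ and $\tau=\tau_v(t)$. The rules for the counters give
\begin{equation}\label{age}
Q_v(t)\le m_v(t)\le U(t-\tau)+L\tau .
\end{equation}
We bound $U$ conditionally on the whole history, so that only the coding coefficients are random.

Fix a sink $j$ and an integer $k\ge1$, and write $k'=\min\{k,A\}$. For $S\in\mathcal R$ containing $j$, let $\Psi(S)$ be $q^{A-k'}$ times the number of nonzero vectors $z$ that are supported on the first $k'$ coordinates and orthogonal to $V_S$. Only the following events can change $\Psi(S)$.
\begin{itemize}
\item \emph{One packet arrives.} If $A<k$, then $\Psi(S)+1$ is multiplied by $q$. Otherwise $\Psi(S)$ is multiplied by $q$. In both cases $\Psi(S)+1$ grows by a factor of at most $q$.
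\item \emph{A packet from a relay $u$ crosses into $S$.} A counted vector $z$ that is not orthogonal to $V_u$ stays counted with probability $1/q$. The new mean is at most $\Psi(S)/q+\Psi(S\cup u)$.
\item \emph{A packet from the source crosses into $S$.} Sink $j$ has seen the first $K$ packets, so every counted $z$ has a nonzero coordinate beyond $K$. The new mean is $\Psi(S)/q$.
\item \emph{A relay $u\in S$ shortens its queue.} Any newly counted $z$ is orthogonal to $V_j$, and there are at most $q^{k'-K}$ such nonzero vectors. Each of them that was not orthogonal to $V_u$ becomes so with probability $q^{-m_u}\le q^{K-A}$. The mean of $\Psi(S)$ thus grows by at most $q^{A-k'}q^{k'-K}q^{K-A}=1$. This happens at most $r$ times in a step.
\end{itemize}

Let $\Phi(S)$ be the sum of $q^{\text{value}}$ over all traces from $S$. Initially $\Phi(S)=1$. After a step, $\Phi(S)$ equals $1$, for the empty trace, plus
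\[
q^a\Phi(S),\qquad \Phi(S)/q+\Phi(S\cup u),\qquad \Phi(S)/q\qquad\text{or}\qquad\Phi(S),
\]
evaluated before the step. The four cases are $a$ arrivals, a crossing by a relay $u$, a crossing by the source, and any other step. By the list above, $\E\Psi(S)+1$ satisfies the same recursion as an inequality, with $r+1$ in place of the added $1$. Therefore $\E\Psi(S)+1\le(r+1)\Phi(S)$ at all times.

If $A-K_j\ge x\ge1$, then $V_j$ does not project onto the first $k=A-x+1$ coordinates. For this $k$ we then have $\Psi(\{j\})\ge q^{x-1}$. Let $\Phi_t=\sum_j\Phi(\{j\})$ at the end of slot $t$. Markov's inequality and a union bound give $\Pr(U(t)\ge x)\le(r+1)\Phi_tq^{1-x}$, and so
\begin{equation}\label{ubound}
\E[U(t)\mid\text{history}]\le\log_q\big((r+1)\Phi_t\big)+3 .
\end{equation}
A trace from $\{j\}$ at the end of slot $t-\tau$ extends to one at the end of slot $t$ that adjoins nothing in between. This map is injective and lowers the value by at most $L\tau$. Hence $\Phi_{t-\tau}\le q^{L\tau}\Phi_t$. With (\ref{age}) and (\ref{ubound}), this gives
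\[
\E[Q_v(t)\mid\text{history}]\le\log_q\Phi_t+2L\tau+c .
\]

A trace from $\{j\}$ with $p$ steps is determined by the steps at which it adjoins the relays, so there are at most $(p+1)^r$ of them. Each has value at most $B(t)-(\gamma p-Z)^+$. Since $\gamma\le1$ and $q\ge2$,
\[
\Phi_t\le n\,q^{B(t)}\sum_{p\ge0}(p+1)^r2^{-(\gamma p-Z)^+}\le c\,q^{B(t)}\Big(\frac{Z+1}{\gamma}\Big)^{2r+1}.
\]
Jensen's inequality and Lemma \ref{tail} give $\E\log_q\Phi_t\le\E B(t)+c\ln(2+1/\delta)$. This proves the bound on $\E Q_v(t)$.

For reliability we check the hypotheses of Lemma \ref{decode}. The source's queue and $V_j$ together span $\F_q^A$, so $g(P_0)=A$. The mean of $A-g(\{j\})\le U$ is bounded, by (\ref{ubound}). If $g(P_l)>g(P_{l+1})$, a packet from $u_l$ is innovative for $P_{l+1}$ with probability at least $1/2$. When a relay $u_l$ shortens its queue, the quotient $V_{P_l}/V_{P_{l+1}}$ has dimension at most $A-K\le m_{u_l}$. The new packets span it with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$, and then none of the spaces $V_{P_0},\dots,V_{P_k}$ changes. Each step is therefore good with probability at least $4^{-r}/2$.
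\end{IEEEproof}

\section{Conclusions and open problems}
Theorems \ref{converse} and \ref{main} identify the memory that a node needs in order to keep up with the virtual queues: it is the largest virtual queue among the node's paths to the sinks. The bound $O(\frac1{1-\rho})$ of \cite{arq} holds in every erasure network, over every field, and with delayed or lossy link-by-link feedback.

Several questions remain. The work per step of Algorithm 1 is exponential in the number of relays and in the lag. Algorithm 2 is efficient, but its guarantee is in terms of $B$, which can exceed $Q_v^*$. We do not know whether an efficient algorithm can come within a constant of $Q_v^*$, or how far the field size $M$ in Theorem \ref{main}(b) can be reduced. We have counted only payloads, and have not bounded the length of the coefficient headers. Finally, we have shown that every packet is decoded, but we give no bound on the decoding delay.

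\begin{thebibliography}{18}
\bibitem{lun} D.~S. Lun, M.~M\'edard, R.~Koetter, and M.~Effros, ``On coding for reliable communication over packet networks,'' \emph{Physical Communication}, vol.~1, no.~1, pp.~3--20, 2008.
\bibitem{dana} A.~F. Dana, R.~Gowaikar, R.~Palanki, B.~Hassibi, and M.~Effros, ``Capacity of wireless erasure networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, 2006.
\bibitem{arq} J.~K. Sundararajan, D.~Shah, and M.~M\'edard, ``ARQ for network coding,'' in \emph{Proc. IEEE ISIT}, 2008, pp.~1651--1655. arXiv:0802.1754.
\bibitem{online} J.~K. Sundararajan, D.~Shah, and M.~M\'edard, ``Feedback-based online network coding,'' arXiv:0904.1730, 2009.
\bibitem{onepacket} B.~Haeupler and M.~M\'edard, ``One packet suffices -- highly efficient packetized network coding with finite memory,'' arXiv:1102.3204, 2011.
\bibitem{itw} J.~K. Sundararajan, D.~Shah, and M.~M\'edard, ``On queueing in coded networks -- queue size follows degrees of freedom,'' in \emph{Proc. IEEE ITW}, 2007.
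\bibitem{tcp} J.~K. Sundararajan, D.~Shah, M.~M\'edard, M.~Mitzenmacher, and J.~Barros, ``Network coding meets TCP,'' in \emph{Proc. IEEE INFOCOM}, 2009. arXiv:0809.5022.
\bibitem{ho} T.~Ho and H.~Viswanathan, ``Dynamic algorithms for multicast with intra-session network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009.
\bibitem{smith} B.~Smith and B.~Hassibi, ``Wireless erasure networks with feedback,'' arXiv:0804.4298, 2008.
\bibitem{hkm} B.~Haeupler, M.~Kim, and M.~M\'edard, ``Optimality of network coding in packet networks,'' arXiv:1102.3569, 2011.
\bibitem{wu} Y.~Wu, ``A trellis connectivity analysis of random linear network coding with buffering,'' in \emph{Proc. IEEE ISIT}, 2006, pp.~768--772.
\bibitem{tor} N.~Torabkhani, B.~N. Vellambi, A.~Beirami, and F.~Fekri, ``Exact modeling of the performance of random linear network coding in finite-buffer networks,'' arXiv:1112.2810, 2011.
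\bibitem{lyc} S.-Y.~R. Li, R.~W. Yeung, and N.~Cai, ``Linear network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~2, pp.~371--381, 2003.
\bibitem{jaggi} S.~Jaggi, P.~Sanders, P.~A. Chou, M.~Effros, S.~Egner, K.~Jain, and L.~Tolhuizen, ``Polynomial time algorithms for multicast network code construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~6, 2005.
\bibitem{km} R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, pp.~782--795, 2003.
\bibitem{gossip} B.~Haeupler, ``Analyzing network coding gossip made easy,'' in \emph{Proc. ACM STOC}, 2011.
\bibitem{finite} D.~S. Lun, P.~Pakzad, C.~Fragouli, M.~M\'edard, and R.~Koetter, ``An analysis of finite-memory random linear coding on packet streams,'' in \emph{Proc. WiOpt}, 2006.
\bibitem{kingman} J.~F.~C. Kingman, ``Some inequalities for the queue GI/G/1,'' \emph{Biometrika}, vol.~49, 1962.
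\end{thebibliography}

\end{document}
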